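# Gaussian concentration under arbitrary spin-flip dynamics, and the sharp threshold for backward uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazottes, Collet and Redig proved that weakly interacting, finite-range spin-flip dynamics conserve the Gaussian concentration bound. We remove both restrictions. The bound is conserved whenever the influence matrix of the rates is bounded on $\ell^2$. This covers every translation-invariant dynamics satisfying Liggett's existence condition, and no weaker condition on that matrix suffices. The same authors showed that concentration cannot be acquired from a low-temperature state, by proving that dynamics with exponential tails never merge two distinct laws. We find the exact threshold for this injectivity. For tails $e^{-w(n)}$, it holds for all dynamics if and only if $\int^\infty \sqrt{w(x)}\,x^{-3/2}dx=\infty$. We extend the no-go theorem to this whole class of dynamics, and to critical initial states.

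## 1. Introduction

### Setting

Let $\Omega=\{-1,1\}^{\mathbb Z^d}$. Write $\sigma^i$ for $\sigma$ flipped at $i$, and $\tau_x$ for the shift. Put $\nabla_if(\sigma)=f(\sigma^i)-f(\sigma)$ and $\delta_if=\|\nabla_if\|_\infty$.

A probability measure $\mu$ satisfies the Gaussian concentration bound $\mathrm{GCB}(C)$ if
$$\log\mu\big(e^{f-\mu(f)}\big)\le C\|\delta f\|_2^2$$
for all continuous $f$. It satisfies the uniform variance bound $\mathrm{UVB}(C)$ if $\operatorname{Var}_\mu f\le C\|\delta f\|_2^2$ for all continuous $f$. It suffices to test local functions, since freezing the spins outside a box does not increase any $\delta_if$. Note that $\mathrm{GCB}(C)$ implies $\mathrm{UVB}(2C)$.

A *spin-flip system* has generator $L=\sum_ic(i,\cdot)\nabla_i$, with continuous rates $0\le c(i,\sigma)\le\hat c<\infty$. Its influence matrix is $\Gamma_{ij}=\delta_jc(i,\cdot)$ for $j\ne i$, with $\Gamma_{ii}=0$. We always assume Liggett's condition
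$$M:=\sup_i\sum_j\Gamma_{ij}<\infty .$$
Put
$$\varepsilon=\inf_{i,\sigma}\big(c(i,\sigma)+c(i,\sigma^i)\big),\qquad \gamma=\|\Gamma\|_{\ell^2\to\ell^2}.$$
For translation-invariant rates, $\gamma\le M$ by Young's inequality.

We use three facts from [L, §I.3–4]. First, $L$ generates a Feller semigroup $S(t)$, which is the strong limit of the semigroups with spins frozen outside a finite box. Second, the system is ergodic if $M<\varepsilon$. Third, for continuous $f$ with $\|\delta f\|_1<\infty$,
$$\delta_jS(t)f\le e^{-\varepsilon t}\sum_i\delta_if\,(e^{t\Gamma})_{ij}.\tag{1}$$

The system is *non-degenerate* if $\mu\ne\nu$ implies $\mu S(t)\neq\nu S(t)$ for all $t>0$.

### Previous results

Chazottes, Collet and Redig [CCR] proved the following.

1. GCB is conserved, and holds for the stationary measure, if the rates have finite range and are close enough to $1$ for a cluster expansion to converge (their Theorem 3.2). Beyond this regime they obtained conservation of UVB only.
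2. Strictly positive translation-invariant rates $c(0,\sigma)=\sum_B\lambda(B)\prod_{j\in B}\sigma_j$ are non-degenerate if $\sum_B|\lambda(B)|e^{u|B|}<\infty$ for some $u>0$. The proof uses analyticity in time.
3. Under the dynamics in item 2, a translation-invariant Gibbs measure that coexists with another one never acquires GCB.

Discrete-time dynamics are treated in [CRU]. Chazottes, Gallo and Takahashi [CGT] proved GCB for finitary codings of i.i.d. fields whose coding volume has a second moment, or a first moment under a factorization hypothesis. In particular they obtained GCB for the Ising model at every $\beta<\beta_c$.

The method of [CGT] can be applied to the graphical construction of finite-range dynamics. It does not reach general summable influences: if $\Gamma_{0j}\asymp|j|^{-d-s}$ with $0<s\le d$, that coding has infinite mean volume. For non-degeneracy I know of no improvement on item 2, whose finite-range case is used in the recent paper [A].

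### New results

**Theorem 1 (conservation).**

**(a)** Suppose $\gamma<\infty$. Fix any $\theta\in(0,1]$ and put
$$D_t=\frac1{2\theta}\max\big\{1,\ e^{2(\gamma-\varepsilon+\theta\hat c)t}\big\}.$$
If $\mu$ satisfies $\mathrm{GCB}(C)$, then $\mu S(t)$ satisfies $\mathrm{GCB}\big(Ce^{2(\gamma-\varepsilon)t}+D_t\big)$. In particular, every translation-invariant spin-flip system conserves GCB.

**(b)** Let $\Gamma$ be any nonnegative matrix with zero diagonal, $M<\infty$ and $\gamma=\infty$. There is a system with influence matrix $\Gamma$ and uniformly positive rates which, started from the uniform product measure, violates UVB at every $t>0$.

**(c)** Suppose $\gamma<\infty$, and that $\|\delta S(t_0)f\|_2^2\le K\|\delta f\|_2^2$ for some $t_0$, some $K<1$ and all local $f$. If $\mu$ satisfies GCB, then so does $\mu S(t)$, uniformly in $t$. Every limit point as $t\to\infty$ satisfies $\mathrm{GCB}(D_{t_0}/(1-K))$. If $\max(M,\gamma)<\varepsilon$, the stationary measure satisfies $\mathrm{GCB}\big(\hat c/(\varepsilon-\gamma)\big)$.

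No reversibility or positivity of the rates is assumed in (a) or (c). Part (b) also shows that the $\ell^2$ bound used for UVB in [CCR] must be assumed when the rates are not translation invariant.

Call $w:[0,\infty)\to[0,\infty)$ a *gauge* if $w(0)=0$, $w$ is nondecreasing, $w(x)/x$ is nonincreasing, and $w(x)/\log x\to\infty$. A gauge is subadditive, and continuous on $(0,\infty)$.

A system belongs to the class $\mathcal K(w)$ if $c(i,\cdot)=\sum_Bc_{i,B}$, where $c_{i,B}\ge0$ depends only on the spins in the finite set $B$, and
$$R:=\sup_i\sum_B(1+|B|)\,e^{w(|B|)}\,\|c_{i,B}\|_\infty<\infty .\tag{2}$$
This implies Liggett's condition.

The rates in item 2 belong to $\mathcal K(w)$ with $w(x)=ux/2$. To see this, group finitely many terms together so that the remaining terms have $\sum|\lambda(B)|\le\inf c$. Add $|\lambda(B)|$ to each remaining term, and subtract the total from the group.

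**Theorem 2 (sharp threshold).** Let $w$ be a gauge. All systems in $\mathcal K(w)$ are non-degenerate if and only if
$$\int_1^\infty\frac{\sqrt{w(x)}}{x^{3/2}}\,dx=\infty.\tag{3}$$
If the integral converges, then in every dimension there are a translation-invariant system in $\mathcal K(w)$ and probability measures $\mu\neq\nu$ with $\mu S(\log4)=\nu S(\log 4)$.

For example, with $w(x)=x/\log^a(e^a+x)$, non-degeneracy always holds for $0<a\le2$ and can fail for every $a>2$.

Let $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$, and let $h_*(\nu|\mu)=\liminf_n H_{\Lambda_n}(\nu|\mu)/|\Lambda_n|$ be the lower relative entropy density.

**Theorem 3 (no-go).** Consider a translation-invariant system in $\mathcal K(w)$, where $w$ satisfies (3). Let $\mu$ be translation invariant and let $t\geq0$.

**(a)** If $h_*(\nu|\mu)=0$ for some translation-invariant $\nu\ne\mu$, then $\mu S(t)$ does not satisfy GCB.

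**(b)** If $\mu$ is positively associated and $\sum_x\operatorname{Cov}_\mu(\sigma_0,\sigma_x)=\infty$, then $\mu S(t)$ does not even satisfy UVB.

**Corollary 4.** Let $\mu_\beta^+$ be the plus state of the nearest-neighbour Ising ferromagnet at zero field, with $d\ge2$. For every dynamics as in Theorem 3 and every $t\ge0$, the measure $\mu_\beta^+S(t)$ satisfies GCB if and only if $\beta<\beta_c$.

The example in Theorem 2 has some vanishing rates, and its initial measures are not translation invariant. I do not know whether (3) remains necessary for uniformly positive rates, or whether it is necessary in Theorem 3.

## 2. Proof of Theorem 1

We combine Marton's coupling method [Ma] with the entropy-optimal (Föllmer) drift, used for Markov chains by Eldan, Lee and Lehec [ELL]. Jump noise ordinarily produces Poisson tails. We obtain Gaussian ones by testing the drift only against disagreement probabilities, which are at most $1$.

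**Lemma 5.** For all local $f$ and all $\sigma$,
$$\log S(t)e^f(\sigma)-S(t)f(\sigma)\le D_t\|\delta f\|_2^2.$$

*Proof.* By finite-volume approximation, we may freeze the spins outside a finite box at their values in $\sigma$. The state space is then finite, and all sums over sites below run over the box.

Put $g_s=S(t-s)e^f>0$ and $r_i(s,x)=g_s(x^i)/g_s(x)$. Let $X$ start from $\sigma$ and have flip rates $c(i,x)r_i(s,x)$. Write $\Phi(r)=r\log r-r+1$ and
$$h_i(s)=\mathbb E\big[c(i,X_s)\Phi(r_i(s,X_s))\big],\qquad a_i(s)=\mathbb E\big[c(i,X_s)\,|r_i(s,X_s)-1|\big].$$
Since $\partial_s\log g_s=-\sum_ic(i,\cdot)(r_i-1)$, we have $\frac d{ds}\mathbb E\log g_s(X_s)=\sum_ih_i(s)$. Hence
$$\log S(t)e^f(\sigma)=\mathbb Ef(X_t)-H,\qquad H:=\int_0^t\sum_ih_i(s)\,ds.\tag{4}$$

Let $Y$ be the original process started from $\sigma$, joined to $X$ by the basic coupling. Equal spins flip together at the smaller of their two rates, and unequal spins flip separately. Put $p_i(s)=\mathbb P(X_s(i)\ne Y_s(i))$. In the state $(x,y)$, let
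$$Q_i=c(i,x)\,|r_i(s,x)-1|+\sum_j\Gamma_{ij}\mathbf 1\{x_j\neq y_j\}.$$
If $x_i=y_i$, a disagreement appears at $i$ at rate $|c(i,x)r_i-c(i,y)|\le Q_i$. If $x_i\ne y_i$, the disagreement disappears at rate
$$c(i,x)r_i+c(i,y)\ge c(i,x)+c(i,x^i)-Q_i\ge\varepsilon-Q_i .$$
Therefore
$$p_i'\le a_i+(\Gamma p)_i-\varepsilon p_i.\tag{5}$$

For $u\in[0,1]$ we have
$$\sup_{r>0}\{\pm u(r-1)-\Phi(r)\}=e^{\pm u}-1\mp u\le u^2,$$
so $u|r-1|\le\Phi(r)+u^2$. Taking $u=\theta p_i$ gives
$$p_ia_i\le h_i/\theta+\theta\hat c\,p_i^2 .$$
Multiply (5) by $2p_i$ and sum over $i$:
$$\frac d{ds}\|p\|_2^2\le2(\gamma-\varepsilon+\theta\hat c)\|p\|_2^2+\frac2\theta\sum_ih_i .$$
Since $p(0)=0$, Gronwall's lemma gives $\|p(t)\|_2^2\le4D_tH$. By (4),
$$\log S(t)e^f(\sigma)-S(t)f(\sigma)\le\sum_i\delta_if\,p_i(t)-H\le2\|\delta f\|_2\sqrt{D_tH}-H\le D_t\|\delta f\|_2^2.\qquad\square$$

*Proof of (a).* As in [CCR, Theorem 3.1], exponentiate Lemma 5, integrate against $\mu$, and apply $\mathrm{GCB}(C)$ to $S(t)f$. This gives
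$$\log\,\mu S(t)\big(e^{f-\mu S(t)(f)}\big)\le D_t\|\delta f\|_2^2+C\|\delta S(t)f\|_2^2.\tag{6}$$
By (1), $\|\delta S(t)f\|_2\le e^{(\gamma-\varepsilon)t}\|\delta f\|_2$, which proves (a).

*Proof of (b).* Take $c(i,\sigma)=M-\frac12\sigma_i\sum_j\Gamma_{ij}\sigma_j\ge M/2$. The influence matrix is $\Gamma$, and $L\sigma_i=-2M\sigma_i+\sum_j\Gamma_{ij}\sigma_j$.

Let $f=\sum_i\alpha_i\sigma_i$, where $\alpha\ge0$ is a finitely supported row vector. Then $S(t)f=e^{-2Mt}\sum_j(\alpha e^{t\Gamma})_j\sigma_j$. For the uniform product measure $\pi$,
$$\operatorname{Var}_{\pi S(t)}f\ge\operatorname{Var}_\pi S(t)f\ge e^{-4Mt}t^2\|\alpha\Gamma\|_2^2 .$$
On the other hand $\|\delta f\|_2^2=4\|\alpha\|_2^2$. The ratio is unbounded, because $\Gamma\ge0$ and $\gamma=\infty$.

*Proof of (c).* By (a), the GCB constants are bounded on $[0,t_0]$. By (6), each further time $t_0$ replaces a constant $C$ by $KC+D_{t_0}$. The first two assertions follow, since GCB passes to weak limits.

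If $\gamma<\varepsilon$, take $\theta=(\varepsilon-\gamma)/(2\hat c)\le1$. Then $D_t=\hat c/(\varepsilon-\gamma)$ for all $t$. Start from a point mass and let $t\to\infty$. $\square$

## 3. Non-degeneracy when the integral diverges

Let $\mathcal D$ be the space of continuous functions with $\|f\|_{\mathcal D}=\|f\|_\infty+\|\delta f\|_1<\infty$. By (1), $S(t)$ preserves $\mathcal D$. The sufficiency of (3) in Theorem 2 is the case $\ell=\mu-\nu$ of the next result.

**Proposition 6.** Assume (2) and (3). Let $\ell$ be a bounded linear functional on $\mathcal D$, let $f$ be local, and put $\varphi(s)=\ell(S(s)f)$. If $\varphi=0$ on $[t,\infty)$ for some $t>0$, then $\ell(f)=0$.

We prove quasi-analyticity by approximating $\varphi$ with entire functions, in the spirit of Bernstein and Beurling. The square root in (3) arises because the approximants grow only like $\exp(CN(\operatorname{Im}z)^2)$ near the positive axis.

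*Proof.* **Step 1: a dual process.** This is a version of the usual backward exploration of a graphical construction. For each nonzero term of the rates, put
$$r_{i,B}=\|c_{i,B}\|_\infty,\qquad P_{i,B}g=g+\frac{c_{i,B}}{r_{i,B}}\nabla_ig.$$
Each $P_{i,B}$ is a Markov operator.

Define a Markov chain $(A_s,f_s)$, in which the function $f_s$ depends only on the spins in the finite nonempty set $A_s$, and $f_0=f$. For each $i\in A$ and each $B$, the chain jumps from $(A,g)$ to $(A\cup B,P_{i,B}g)$ at rate $r_{i,B}$. The total jump rate is at most $R|A|$, and
$$\|f_s\|_\infty\le\|f\|_\infty,\qquad \|f_s\|_{\mathcal D}\le(1+2|A_s|)\|f\|_\infty .$$

For $n\geq1$ we have $w(n+k)-w(n)\le\min\{kw(n)/n,\ w(k)\}$. Using $e^x-1\le xe^x$, we get for $|A|=n$ and $0<\alpha\le1$
$$\sum_{i\in A}\sum_Br_{i,B}\big(e^{\alpha(w(n+|B|)-w(n))}-1\big)\le R\alpha\,w(n).$$
So $\exp\big(e^{-Rs}w(|A_s|)\big)$, stopped when $|A_s|$ exceeds any given level, is a supermartingale. Hence the chain does not explode, and by Fatou's lemma
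$$\mathbb E\exp\big(e^{-Rs}w(|A_s|)\big)\le e^{w(|A_0|)}.\tag{7}$$

We have $\sum_{i\in A,B}r_{i,B}(P_{i,B}g-g)=Lg$. Therefore $u\mapsto S(s-u)f_u(\sigma)$ is a bounded local martingale on $[0,s]$, and $S(s)f=\mathbb Ef_s$.

**Step 2: entire approximants.** Kill the chain when $|A_s|>N$, and uniformize it at rate $RN$. This gives
$$\mathbb E\big[f_s;\,|A_s|\le N\big]=e^{-RNs}\sum_{k\ge0}\frac{(RNs)^k}{k!}F_{N,k},\qquad\|F_{N,k}\|_{\mathcal D}\le(1+2N)\|f\|_\infty .$$
Applying $\ell$ yields an entire function $\varphi_N$ with
$$|\varphi_N(z)|\le CN\exp\big(RN(|z|-\operatorname{Re}z)\big).\tag{8}$$
Since $A_s$ is increasing, for $s\le2t$ we have
$$|\varphi(s)-\varphi_N(s)|\le C\,\mathbb E\big[1+2|A_{2t}|;\ |A_{2t}|>N\big].$$
By (7) and $\log x=o(w(x))$, there is $b>0$ such that, for all large real $N$,
$$|\varphi-\varphi_N|\le e^{-bw(N)}\quad\text{on }[0,2t].\tag{9}$$
In particular, $\varphi$ is continuous on $[0,2t]$.

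**Step 3: propagation of smallness.** Apply the two-constants theorem in the disc $\{|z|<2\}$ slit along $[0,2)$. The harmonic measure of the slit is positive on $[-1,0)$ and tends to $1$ at $0$. So there is an absolute constant $\omega\in(0,1)$ with the following property. If $F$ is entire, $|F|\le K$ on the disc with $K\ge1$, and $|F|\le\eta\le1$ on $[0,2]$, then $|F|\le K\eta^\omega$ on $[-1,0]$.

For large $E$, choose $N=N(E)$ with $bw(N)=E$, and put $\rho(E)=\beta\sqrt{E/N}$. The ratio $E/N$ is bounded. We can therefore fix $\beta>0$ so small that $\rho(E)\le t/8$ and $8R\beta^2/t\le\omega/8$. We claim that, for large $E$ and all $s\in[t/2,t]$,
$$|\varphi|\le e^{-E}\text{ on }[s,\infty)\quad\Longrightarrow\quad|\varphi|\le e^{-\omega E/2}\text{ on }[s-\rho(E),\infty).\tag{10}$$

On the disc $|z-s|\le2\rho$ we have $\operatorname{Re}z\ge t/4$, so
$$|z|-\operatorname{Re}z\le\frac{(\operatorname{Im}z)^2}{2\operatorname{Re}z}\le\frac{8\rho^2}t .$$
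By (8) and $\log N=o(E)$, it follows that $|\varphi_N|\le e^{\omega E/4}$ on this disc. By (9), $|\varphi_N|\le2e^{-E}$ on $[s,s+2\rho]$. Hence $|\varphi_N|\le2e^{-3\omega E/4}$ on $[s-\rho,s]$. A second use of (9) proves (10).

**Step 4: iteration.** Let $E_k=(2/\omega)^k$ and $N_k=N(E_k)$. Then
$$\int_{N_k}^{N_{k+1}}\frac{\sqrt{w(x)}}{x^{3/2}}dx\le2\sqrt{\frac{E_{k+1}}{bN_k}}=\text{const}\cdot\rho(E_k).$$
So (3) gives $\sum_k\rho(E_k)=\infty$.

Fix a large $k$, and choose $m$ with $\sum_{k<l\le m}\rho(E_l)\ge t/2$. We know that $|\varphi|\le e^{-E_m}$ on $[t,\infty)$. Apply (10) with $E=E_m,E_{m-1},\dots$ until the interval reaches $t/2$. This gives $|\varphi|\le e^{-E_k}$ on $[t/2,\infty)$.

Since $k$ is arbitrary, $\varphi=0$ on $[t/2,\infty)$. Repeating the argument gives $\varphi=0$ on $(0,\infty)$, and continuity gives $\varphi(0)=0$. $\square$

## 4. Degeneracy when the integral converges

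We construct a nonzero signed measure that vanishes at time $\log 4$, by adding larger and larger blocks of particles. Each block carries a signed random code, which a tiny change of rates uses to cancel what remains of the earlier signed measure. Shortly afterwards the code itself has almost cancelled out, and the next block removes its remainder.

Cascades through scales appear in the counterexamples of Pliś and Miller for parabolic equations [Mi]. The code is inspired by the erasure wiretap channel [OW].

### 4.1 Two tools

A *balanced system* on a finite set $V$ has states $x\subset V$. Each particle $i\in x$ dies at a rate $c(i,x)\in[\frac12,2]$, there are no births, and
$$\sum_{i\in x}c(i,x)=|x|.$$
The jump chain removes $i$ with probability $q(i,x)=c(i,x)/|x|$. The particle number is a rate-one death process, independent of the jump chain.

Let $P_p$ be the transition matrix at time $-\log p$, and let $b_{m,p}$ be the binomial distribution. For a signed measure $h$ on sets of size $m$, put
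$$\hat h(x)=\sum_{x_0}h(x_0)\,\mathbb P_{x_0}(\text{the jump chain visits }x).$$
Then
$$hP_p(x)=b_{m,p}(|x|)\,\hat h(x).\tag{11}$$
We write $\|h\|$ for the total mass of $|h|$.

For the second tool, identify a word in $\{0,1\}^N$ with its graph, a subset of $Y=\{1,\dots,N\}\times\{0,1\}$.

**Lemma 7.** Let $N$ be large, and let $a,k$ be integers with $a\ge\sqrt N$ and $10a\le k\le N$. For $0\le r\le N$ there are probability measures $u_r$ and signed measures $s_r$ on the $r$-subsets of $Y$ such that:

1. $s_r$ has total mass zero, and $|s_r|\le u_r$;
2. deleting a uniformly chosen particle maps $u_r$ to $u_{r-1}$ and $s_r$ to $s_{r-1}$;
3. $|s_k|\ge N^{-2}u_k$;
4. $|s_r|\le e^{-2a}u_r$ for $r\le k-10a$.

*Proof.* Take $K=(N+1)2^{k-2a}$ independent uniform words. Give $2^{k-2a}$ of them weight $1$ and the others weight $-1/N$, so that the weights sum to zero. Let $U(y)$ be the number of words containing $y$, and let $Z(y)$ be their total weight. For $|y|=r$ set
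$$u_r(y)=\frac{U(y)}{K\binom Nr},\qquad s_r(y)=\frac{Z(y)}{K\binom Nr}.$$
Properties 1 and 2 are immediate. For the others we take a union bound over the $3^N$ partial words $y$.

If $|y|=k$, then $\mathbb P(U(y)\ge N)\le(K2^{-k})^N\le2^{-aN}$. Moreover $1\le U(y)<N$ forces $|Z(y)|\ge1/N$, whether or not a word of weight $1$ is present. This gives property 3.

If $|y|\le k-10a$, the numbers of words of the two types containing $y$ are binomial, with means $\lambda$ and $N\lambda$ for some $\lambda\ge2^{8a}$. By Chernoff's bound, both are within relative error $e^{-2a}$ of their means, except with probability at most
$$4\exp(-e^{-4a}\lambda/3)\le4\exp(-4^a/3).$$
When they are, $|Z(y)|\le2e^{-2a}\lambda\le e^{-2a}U(y)$. This gives property 4. $\square$

### 4.2 The induction

Assume that the integral in (3) converges. Put
$$N_j=4^j,\qquad a_j=\Big\lceil\sqrt{20N_jw(N_j)}\Big\rceil,\qquad E_j=\frac{a_j^2}{N_j}\ge20w(N_j),\qquad\kappa_j=N_j^7e^{-E_{j-1}}.$$
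The sequence $a_j$ is nondecreasing, and $\kappa_j$ decays faster than every power of $N_j$. The integral in (3) over $[N_j,N_{j+1}]$ is at least $\sqrt{w(N_j)/N_j}$, so $\sum_j a_j/N_j<\infty$. Define
$$p_{j_0}=\tfrac12,\qquad p_j=p_{j-1}-13a_j/N_j .$$
Choose $j_0\geq4$ so large that $\sum_{j>j_0}N_j\kappa_j\le\frac1{16}$ and, for all $j\geq j_0$, we have $p_j\ge\frac14$, $\sqrt{N_j}\le a_j\le N_j/100$, and $N_j$ is large enough for Lemma 7.

**Proposition 8.** For each $j\ge j_0$ there are a balanced system $(V_j,c_j)$, a nonzero signed measure $h_j$ of total mass zero on sets of size $m_j$, and a positive measure $v_j$ on sets of size $m_j^*\in[m_j,m_j+a_j]$, with the following properties.

- **(P1)** $|V_j|<4N_j$, and $\|h_j\|,\|v_j\|\le\frac12+\sum_{j_0<l\le j}N_l^{-1}\le1$.
- **(P2)** $|h_jP_{p_j}|\le4e^{-E_j}\,v_jP_{p_j}$ pointwise, for the system $c_j$.
- **(P3)** For $j>j_0$, we have $V_j\supset V_{j-1}$, the marginal of $h_j$ on $V_{j-1}$ is $h_{j-1}$, and $|c_j/c_j^0-1|\le\kappa_j$. Here $c_j^0$ is the system that runs $c_{j-1}$ on $V_{j-1}$ and lets the other particles die independently at rate one.

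*Proof.* For $j=j_0$, take two sites with death rate one. Let $v_j$ give mass $\frac14$ to each singleton, and let $h_j$ give them masses $\pm\frac14e^{-E_j}$.

For the inductive step, write $V,h,v,m,m^*,p$ for the data at stage $j-1$. Put
$$N=N_j,\qquad a=a_j,\qquad\alpha=m^*-m\le a,\qquad n=N-a-\alpha,\qquad k=\lfloor(n+1)p\rfloor .$$
Then $m^*\le|V|<N$ and $10a\le k<n$. Since $k$ is a mode of $b_{n,p}$, we have $b_{n,p}(k)\ge1/N$. Take $Y,u_r,s_r$ from Lemma 7.

**Step 1: the new measures.** Let $V_j=V\sqcup D\sqcup Y$, where $D$ is a reservoir of $m^*$ sites. Write states as $z=(x,d,y)$. On $V\sqcup D$ define
$$\rho(x,d)=\frac{\hat v(x)}{(m^*+1)\binom{m^*}{|d|}}\,\mathbf 1\{|x|+|d|=m^*\}.$$
This measure has the same mass as $v$, and it splits the particle number uniformly between $V$ and $D$. A uniform split stays uniform when a uniformly chosen particle is removed. Hence, with rate-one deaths in $D$,
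$$\hat\rho(x,d)=\frac{\hat v(x)}{(|x|+|d|+1)\binom{m^*}{|d|}}\qquad\text{for }|x|+|d|\le m^*.\tag{12}$$

Let $\mathbf 1_\emptyset$ be the point mass at the empty reservoir, and set
$$A=h\otimes\mathbf 1_\emptyset\otimes u_{n+\alpha},\qquad B=N^{-1}\rho\otimes s_n,\qquad h_j=A+B,$$
$$v_j=|h|\otimes\mathbf 1_\emptyset\otimes u_{n+\alpha+a}+N^{-1}\rho\otimes u_{n+a}.$$
Both $A$ and $B$ have $m_j=m^*+n$ particles, and $v_j$ has $m_j+a$. Property (P1) holds. The marginal of $h_j$ on $V$ is $h$, because $s_n$ has total mass zero.

Let $q^0$, $P^0$, $\hat A$ and $\hat B$ refer to the system $c_j^0$. We will change the rates only on the *layer* $\{|y|=k\}$, so that $A$ contributes nothing below it.

**Step 2: $B$ dominates $A$ on the layer.** Let $|y|=k$. By (P2) at stage $j-1$,
$$|AP_p^0(x,\emptyset,y)|\le4e^{-E_{j-1}}\,vP_p(x)\,u_k(y).$$
Since $\rho\ge N^{-1}v\otimes\mathbf 1_\emptyset$, Lemma 7 gives
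$$|BP_p^0(x,\emptyset,y)|\ge N^{-2}\,vP_p(x)\,b_{n,p}(k)\,|s_k(y)|\ge N^{-5}\,vP_p(x)\,u_k(y).$$
The measures $A$ and $B$ have the same particle number, so (11) yields
$$|\hat A|\le\eta|\hat B|\quad\text{on the layer},\qquad\eta:=4N^5e^{-E_{j-1}}.\tag{13}$$
By (11) and (12), there is also a function $\phi\ge0$ such that, on the layer,
$$\hat B(x,d,y)=\phi(|x|+|d|)\,\hat v(x)\binom{m^*}{|d|}^{-1}s_k(y).\tag{14}$$

**Step 3: a current that absorbs $A$.** Let $e(z)$ be the signed mass of $A$ that enters the layer at $z$, under the jump chain $q^0$. It is supported on $d=\emptyset$. In each component, the particle count is independent of which particles are removed. Hence
$$e(x,\emptyset,y)=\psi(|x|)\,\hat h(x)\,u_k(y),$$
where $\psi(l)$ is the probability that the pair of counts steps from $(l,k+1)$ to $(l,k)$. The same formula holds for $\hat A$, with $\psi(l)$ replaced by the larger probability of visiting $(l,k)$. As $h$ has total mass zero, we obtain
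$$|e|\le|\hat A|,\qquad\sum_{|x|=l}e(x,\emptyset,y)=0\quad\text{for all }l,y.\tag{15}$$

Transport the mass $e(x,\emptyset,y)$ along the following auxiliary random path. Remove one particle of $x$ according to the old jump chain, then add a uniformly chosen vacant site of $D$. Repeat until $V$ is empty. This is possible because $|x|\le m\le|D|$. The law of the endpoint depends only on $|x|$ and $y$. By (15), the transported masses therefore cancel at the endpoints.

Let $J(i,z)$ be the resulting net signed current along the edge $z\to z\setminus\{i\}$, with upward crossings counted negatively. It is supported on edges within the layer, and at every state
$$\text{outflow of }J-\text{inflow of }J=e.\tag{16}$$

Let $z=(x,d,y)$. A path that uses the edge $z\to z\setminus\{i\}$ uses it once, passes through $z$, and starts from some $(x_0,\emptyset,y)$ with $|x_0|=|x|+|d|$. The probability that a path from there passes through $z$ is $\mathbb P_{x_0}(\text{visit }x)\binom{m^*}{|d|}^{-1}$. Moreover
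$$\sum_{|x_0|=|x|+|d|}\hat v(x_0)\,\mathbb P_{x_0}(\text{visit }x)=\hat v(x).$$
Together with (13)–(15), this gives
$$|J(i,z)|\le\eta|\hat B(z)|.\tag{17}$$

**Step 4: the new rates.** For $i\in z$ define
$$I(i,z)=\begin{cases}(\hat A+\hat B)(z)\,q^0(i,z),&|y|>k,\\ \hat B(z)\,q^0(i,z)+J(i,z),&|y|=k,\\ \hat B(z)\,q^0(i,z),&|y|<k.\end{cases}$$
At states of the layer with $\hat B(z)\ne0$, put $q'(i,z)=I(i,z)/\sum_{i'\in z}I(i',z)$. Elsewhere put $q'=q^0$. Let $c_j(i,z)=|z|\,q'(i,z)$.

We have $q^0\ge1/(8N)$. So by (17), on the layer $I$ differs from $\hat Bq^0$ by a relative error of at most $8N\eta\le\frac12$. Thus $q'$ is a probability kernel, and
$$|q'/q^0-1|\le32N\eta\le\kappa_j .$$
The rates stay in $[\frac12,2]$ because $\sum_l\kappa_l\le\frac1{16}$. So $c_j$ is balanced and (P3) holds.

At every nonempty state, the outflow of $I$ is split according to $q'$. At states with $m_j$ particles this outflow equals $h_j$. At nonempty states with fewer particles it equals the inflow; on the layer this follows from (16). By downward induction on the particle number, $I$ is the current of the jump chain $q'$ started from $h_j$. Writing $P'$ for the transition matrices of $c_j$, we conclude from (11) that
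$$h_jP'_{p_j}(z)=BP^0_{p_j}(z)\qquad\text{whenever }|y|<k.\tag{18}$$

The two systems have the same particle-number process and make at most $4N$ jumps. Since $N\kappa_j\le\frac1{16}$, we also have, entrywise,
$$\tfrac12P^0_{p_j}\le P'_{p_j}\le2P^0_{p_j}.\tag{19}$$

**Step 5: proof of (P2).** Let $r=|y|$ and $n_0\in\{n,n+\alpha\}$. We have $b_{n_0,p_j}(r)=0$ for $r>n_0$, while for $r\le n_0$
$$\frac{b_{n_0,p_j}(r)}{b_{n_0+a,p_j}(r)}=\prod_{l=n_0+1}^{n_0+a}\frac{1-r/l}{1-p_j}\le\Big(\frac{1-r/N}{1-p_j}\Big)^a.\tag{20}$$

Suppose first that $r>k-10a$. Then $r/N\ge p-12a/N=p_j+a/N$, so (20) is at most $e^{-a^2/N}=e^{-E_j}$. Compare $|A|$ and $|B|$ with the two summands of $v_j$, and use (19). At the state $z$ this gives
$$|h_jP'_{p_j}|\le2(|A|+|B|)P^0_{p_j}\le2e^{-E_j}v_jP^0_{p_j}\le4e^{-E_j}v_jP'_{p_j}.$$

Suppose next that $r\le k-10a$. Then (20) is at most $2^a$. By (18), property 4 of Lemma 7, and (19),
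$$|h_jP'_{p_j}|=|BP^0_{p_j}|\le2^ae^{-2a}\,v_jP^0_{p_j}\le2e^{-E_j}v_jP'_{p_j},$$
where we used $a\ge E_j$. This proves (P2). $\square$

### 4.3 Passing to a translation-invariant system

Let $e_1$ be the first unit vector of $\mathbb Z^d$. Identify $W=\bigcup_jV_j$ with $\{3e_1,5e_1,7e_1,\dots\}$, and put $x(\sigma)=\{i\in W:\sigma_i=1\}$. For $l>j_0$ and $i\in x\cap V_l$, let
$$\Delta_l(i,x)=(c_l-c_l^0)(i,x\cap V_l),$$
and let $\Delta_l(i,x)=0$ otherwise. Then $|\Delta_l|\le2\kappa_l$.

Let $\chi(\sigma)=\mathbf 1\{\sigma_0=1,\ \sigma_{e_1}=\sigma_{-e_1}=-1\}$. Define $c(u,\sigma)=c(0,\tau_u\sigma)$, where
$$c(0,\sigma)=\chi(\sigma)\Big[1+\sum_{l>j_0}\sum_{i\in V_l}\mathbf 1\{\sigma_{-i}=\sigma_{e_1-i}=1\}\,\Delta_l\big(i,x(\tau_{-i}\sigma)\big)\Big].$$

*This system belongs to $\mathcal K(w)$.* Add $2\kappa_l\chi$ to the term indexed by $(l,i)$, and subtract the total from the first term. Since $\sum_l2\kappa_l|V_l|\le\frac12$, all terms are now nonnegative. The term $(l,i)$ has norm at most $4\kappa_l$, and it depends on at most $|V_l|+5\le17N_{l-1}$ spins. As $w(17x)\le17w(x)$, the sum in (2) is at most
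$$C+C\sum_lN_l^9\,e^{-3w(N_{l-1})}<\infty .$$

*This system is degenerate.* Let $\Omega_0$ consist of the configurations equal to $+1$ at $0$ and $e_1$, and to $-1$ at all other sites outside $W$. On $\Omega_0$, the spins outside $W$ are frozen, and $\{0,e_1\}$ is the only adjacent pair of plus spins. So $\Omega_0$ is invariant, and on it each particle $i\in x(\sigma)$ dies at rate $1+\sum_{l>j_0}\Delta_l(i,x)$.

For $i\in V_j$, this rate differs from $c_j(i,x\cap V_j)$ by at most $2\sum_{l>j}\kappa_l$. Put $T=\log4$. Uniformly over initial states in $\Omega_0$, the process restricted to $V_j$ can therefore be coupled with the system $c_j$ up to time $T$, with failure probability at most
$$2T|V_j|\sum_{l>j}\kappa_l\longrightarrow0.$$

The measures $h_j$ are consistent and bounded in total variation. They thus define a nonzero signed measure $h_\infty$ on $\Omega_0$ with total mass zero. Since $p_j\ge\frac14$, properties (P1) and (P2) give $\|h_jP_{1/4}\|\le4e^{-E_j}\to0$. Hence $h_\infty(S(T)f)=0$ for every local $f$.

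Let $\mu$ and $\nu$ be the normalized positive and negative parts of $h_\infty$. Then $\mu\ne\nu$ and $\mu S(T)=\nu S(T)$. This completes the proof of Theorem 2. $\square$

## 5. Proofs of Theorem 3 and Corollary 4

Write $\Sigma_nf=\sum_{x\in\Lambda_n}\tau_xf$. This operator commutes with $S(t)$, and Young's inequality gives
$$\|\delta\Sigma_nf\|_2^2\le|\Lambda_n|\,\|\delta f\|_1^2.$$

*Proof of Theorem 3(a).* By Theorem 2, there is a local $f$ such that $g=S(t)f$ satisfies $\Delta:=\nu(g)-\mu(g)>0$. Suppose that $\mu S(t)$ satisfies $\mathrm{GCB}(C)$. By Jensen's inequality, for $\lambda>0$,
$$\log\mu\big(e^{\lambda\Sigma_n(g-\mu(g))}\big)\le C\lambda^2|\Lambda_n|\,\|\delta f\|_1^2 .$$
Since $g$ is continuous, $\Sigma_ng$ is uniformly within $o(|\Lambda_n|)$ of a function of the spins in $\Lambda_n$. The entropy inequality therefore gives
$$\lambda\Delta\le h_*(\nu|\mu)+C\lambda^2\|\delta f\|_1^2=C\lambda^2\|\delta f\|_1^2 .$$
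This is false for small $\lambda$. $\square$

*Proof of Theorem 3(b).* Let $M_n=\sum_{x\in\Lambda_n}\sigma_x$. The covariances are nonnegative with infinite sum, so $\operatorname{Var}_\mu M_n/|\Lambda_n|\to\infty$. For $f\in\mathcal D$ put
$$\ell_n(f)=\frac{\operatorname{Cov}_\mu(\Sigma_nf,M_n)}{\operatorname{Var}_\mu M_n}.$$

We bound $\ell_n$ by Newman's argument [N]. The functions $\frac12\sum_u(\delta_uf)\sigma_u\pm f$ are increasing. By association and the Cauchy–Schwarz inequality,
$$|\operatorname{Cov}_\mu(\Sigma_nf,M_n)|\le\tfrac12\sum_u\delta_uf\,\operatorname{Cov}_\mu(\tau_uM_n,M_n)\le\tfrac12\|\delta f\|_1\operatorname{Var}_\mu M_n .$$
So $(\ell_n)$ has a weak-$*$ cluster point $\ell\in\mathcal D^*$, and $\ell(\sigma_0)=1$.

Suppose that $\mu S(t)$ satisfies $\mathrm{UVB}(C)$. Then, for every $f\in\mathcal D$,
$$\operatorname{Var}_\mu\big(\Sigma_nS(t)f\big)\le\operatorname{Var}_{\mu S(t)}(\Sigma_nf)\le C|\Lambda_n|\,\|\delta f\|_1^2 .$$
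By Cauchy–Schwarz, $\ell_n(S(t)f)\to0$. Taking $f=S(s-t)\sigma_0$ gives $\ell(S(s)\sigma_0)=0$ for all $s\ge t$. Proposition 6 then gives $\ell(\sigma_0)=0$, a contradiction. $\square$

*Proof of Corollary 4.* For $\beta<\beta_c$, the measure $\mu_\beta^+$ satisfies GCB by [CGT], and Theorem 1(a) applies.

Now let $\beta\ge\beta_c$. If $\mu_\beta^+\ne\mu_\beta^-$, then $h_*(\mu^-_\beta|\mu^+_\beta)=0$ by the variational principle [G, Chapter 15], and Theorem 3(a) applies. Otherwise $\beta=\beta_c$ and the Gibbs state is unique. It is positively associated by the FKG inequality, and its susceptibility is infinite [S]. So Theorem 3(b) applies. $\square$
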